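\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{A dimension-free Gnedenko law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an i.i.d.\ sample from a log-concave measure fills out the floating body, with an error that does not depend on the dimension. In any norm, the Hausdorff distance between the two is at most $C(M+\sqrt{Mr})$ with high probability, where $M$ is the mean of the norm and $r$ is the radius of the floating body. This order is optimal, even if the floating body is replaced by any other deterministic set.

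We give a necessary and sufficient condition for the law of large numbers in terms of the measure of a single ball, and we prove a strong law for every log-concave measure on a separable Banach space. The proofs use the recently established logarithmic Brunn--Minkowski inequality.
\end{abstract}

\section{Introduction}

Let $(\gamma_i)_1^\infty$ be i.i.d.\ real random variables, unbounded above, with distribution function $J$. Gnedenko \cite{Gn} proved that there are constants $T_n$ with $T_n^{-1}\max\{\gamma_i\}_1^n\to1$ in probability if and only if
\[
\lim_{t\to\infty}\frac{1-J(\lambda t)}{1-J(t)}=0\qquad\text{for all }\lambda>1 .
\]
He also found the criterion for the additive law, $\max\{\gamma_i\}_1^n-T_n\to0$. Log-concave distributions satisfy the multiplicative law.

Fresen \cite{Fr} extended the theory to log-concave measures on $\R^d$. The maximum becomes the convex hull $P_n$ of the sample, and $T_n$ becomes the floating body $F_{1/n}$, the set of points that lie in no half-space of mass less than $1/n$. He showed that $P_n$ approximates $F_{1/n}$ once $n$ is doubly exponential in $d$. Fresen and Vitale \cite{FV} obtained accuracy $\eps$ for $n\ge\exp(Cd\eps^{-1}\log\eps^{-1})$. For smaller samples there are comparisons up to constant factors \cite{DGT}, and limit sets of scaled samples in a fixed dimension are studied in \cite{DMR,KR}.

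The arguments of \cite{Fr,FV} use nets, and they give nothing when $d$ is larger than $\log n$. For Gaussian measures, however, the dimension is known to be irrelevant. Goodman \cite{Go} proved that a Gaussian sample in any separable Banach space approaches $\sqrt{2\log n}$ times the unit ball of the reproducing kernel Hilbert space, almost surely in the Hausdorff distance. The basic tools in that setting are the Gaussian isoperimetric inequality and the Cameron--Martin formula. Neither is available for a general log-concave measure.

In this paper we remove the dimension from the log-concave theory. We bound the distance from the sample to $F_{1/n}$ in an arbitrary norm, we determine exactly when this distance is negligible compared with the size of $F_{1/n}$, and we show that this is always the case for a fixed measure on a separable Banach space. As in Goodman's theorem, the results hold for the sample itself and not only for its convex hull.

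The closest dimension-free statement in the literature is the comparison of weak and strong moments,
\[
(\E\|X\|^p)^{1/p}\le C_1\E\|X\|+C_2\sup_{\|\theta\|_*\le1}(\E|\theta(X)|^p)^{1/p}.
\]
It was conjectured for log-concave $X$ in \cite{LW,La} and recently proved by Zhang \cite{Zh}. With $p=\log n$ this inequality bounds the size of the sample up to a constant factor. A law of large numbers requires the factor $1+o(1)$, and also an inclusion in the opposite direction. We obtain both from a covering lemma (Lemma~\ref{cover}). That lemma is modelled on the link between Gaussian small balls and metric entropy found by Kuelbs and Li \cite{KL}, and it is closely related to the generalized dual Sudakov minoration studied by Mendelson, Milman and Paouris \cite{MMP}.

We use one deep result without proof: the logarithmic Brunn--Minkowski inequality, conjectured in \cite{BLYZ} and proved in the recent preprint \cite{OA}, which is accompanied by a Lean formalization. It is stated as (\ref{logBM}) below and enters only in Lemma~\ref{joint}. All of our upper bounds depend on it.

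\section{Main results}

Let $E$ be a real separable Banach space, of finite or infinite dimension, with closed unit ball $B$. Let $\mu$ be a log-concave probability measure on $E$. We assume that $\mu$ is not a point mass and that its centroid is the origin. Let $(x_i)_1^\infty$ be an i.i.d.\ sample from $\mu$, and set
\[
S_n=\{x_i\}_1^n,\qquad P_n=\conv S_n .
\]
The \emph{half-space depth} and the \emph{floating body} \cite{SW,Fr} are
\[
D(x)=\inf_{\theta\in E^*}\mu\{z:\theta(z)\ge\theta(x)\},\qquad F_\delta=\{x\in E:D(x)\ge\delta\}.
\]
For $\delta\le e^{-1}$ the set $F_\delta$ is compact and convex and contains the origin. The Hausdorff distance $\dH$ is taken in the norm of $E$. Since $F_{1/n}$ is convex,
\[
\dH(P_n,F_{1/n})\le \dH(S_n,F_{1/n}),
\]
so every upper bound for the sample also holds for the random polytope. Our estimates involve three quantities:
\[
r_n=\max_{x\in F_{1/n}}\|x\|,\qquad M=\int\|x\|\,d\mu(x),\qquad \varphi(\rho)=-\log\sup_{y\in E}\mu(y+\rho B).
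\]
By separability, $\varphi(\rho)$ is finite for every $\rho>0$. Our main result is the following.

\begin{theorem}\label{main1}
There is a universal constant $C$ with the following property. Let $0<\eps\le1/15$, $\rho>0$ and $n\in\mathbb N$ satisfy
\begin{equation}\label{hyp}
\max\{1,\varphi(\rho)\}\le\eps\log n .
\end{equation}
Then, with probability at least $1-3n^{-2\eps}$,
\begin{align}
S_n&\subset(1+14\eps)F_{1/n}+C\eps^{-1}\rho B,\label{outer}\\
(1-14\eps)F_{1/n}&\subset S_n+C\eps^{-1}\rho B.\label{inner}
\end{align}
In particular, on this event $\dH(S_n,F_{1/n})\le14\eps r_n+C\eps^{-1}\rho$.
\end{theorem}

The hypothesis asks only that one ball, located anywhere, have mass at least about $n^{-\eps}$. The simplest choice of radius is $\rho=2M$, which leads to the next bound.

\begin{theorem}\label{main2}
There are universal constants $C,n_0$ such that for all $n\ge n_0$, with probability at least $1-3\exp(-\frac12\sqrt{\log n})$,
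\[
\dH(S_n,F_{1/n})\le C\bigl(M+\sqrt{Mr_n}\bigr).
\]
\end{theorem}

Thus the law of large numbers holds as soon as $r_n$ is much larger than $M$. For example, take the density proportional to $\exp(-\sum|x_i|^\alpha)$ on $\ell_\infty^d$, with $\alpha\ge1$ fixed. Then $M$ and $r_n$ are of order $(\log 2d)^{1/\alpha}$ and $(\log n)^{1/\alpha}$, so the dimension may be as large as $n^{o(1)}$.

The small ball condition in Theorem~\ref{main1} is also necessary. This gives a counterpart of Gnedenko's criterion in which the space, the norm and the measure may all vary with the sample size.

\begin{theorem}\label{main3}
For each $j$, let $\mu_j$ be a centered log-concave measure on a separable Banach space $E_j$, and let $n_j\to\infty$. Write $S^{(j)}$, $F^{(j)}$, $r^{(j)}$ and $\varphi_j$ for the corresponding objects with $n=n_j$, and suppose that $r^{(j)}>0$. The following are equivalent:
\begin{enumerate}
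\item[(i)] $\dH(S^{(j)},F^{(j)})/r^{(j)}\to0$ in probability;
\item[(ii)] $\varphi_j(\eta r^{(j)})/\log n_j\to0$ for every $\eta>0$.
\end{enumerate}
\end{theorem}

We do not know whether (ii) is necessary when the sample in (i) is replaced by its convex hull.

For a fixed measure, (ii) is automatic and the convergence is almost sure. Let
\[
s_n=\sup\bigl\{t:\ \mu\{\theta\ge t\}\ge1/n\text{ for some }\theta\in E^*\text{ with }\|\theta\|\le1\bigr\}.
\]
This number depends only on the one-dimensional marginals of $\mu$.

\begin{theorem}\label{main4}
For every log-concave measure $\mu$ as above, with probability $1$,
\[
\lim_{n\to\infty}\frac{\dH(S_n,F_{1/n})}{r_n}=0,\qquad
\lim_{n\to\infty}\frac{\max_{i\le n}\|x_i\|}{s_n}=1,\qquad
\limsup_{n\to\infty}\frac{\dH(S_n,F_{1/n})}{M+\sqrt{Mr_n}}\le C,
\]
where $C$ is a universal constant.
\end{theorem}

Behind these results is a comparison between the measure of an arbitrary set and the depth of its deepest point. For $q\ll p$ it is a nonasymptotic large deviation principle with rate function $-\log D$ and leading constant $1$. Its second half takes the place of the Cameron--Martin formula.

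\begin{theorem}\label{main5}
There is a universal constant $C$ with the following property. Let $1\le q\le p$, let $\varphi(\rho)\le q$, and set $\Delta=C\rho p/q$. Then for every nonempty Borel set $A\subset E$,
\begin{equation}\label{ldupper}
\mu(A)\le e^{5q}\sup_{x\in A+\Delta B}D(x)+e^{-3p},
\end{equation}
and for every $x$ with $D(x)\ge e^{-p}$,
\begin{equation}\label{ldlower}
\mu(x+\Delta B)\ge e^{-5q}D(x).
\end{equation}
\end{theorem}

Finally, the error term cannot be improved, and Goodman's additive convergence does not extend to log-concave measures with Gaussian tails.

\begin{theorem}\label{main6}
There are universal constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item[(i)] Fix $0<\delta\le1/11$. For each large $n$ there is a log-concave measure on a finite-dimensional normed space such that $c\delta^2\le M/r_n\le C\delta^2$ and, as $n\to\infty$,
\[
\sup_K\Pp\bigl\{\dH(P_n,K)\le c\sqrt{Mr_n}\bigr\}\to0 .
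\]
The supremum is over all nonempty deterministic sets $K$.
\item[(ii)] There are a log-concave measure on $c_0$ with $\mu\{\|x\|>s\}\le Ce^{-cs^2}$ for all $s>0$, and a sequence $n_j\to\infty$, such that $\dH(P_{n_j},K_j)\to\infty$ in probability for every deterministic sequence $(K_j)$.
\end{enumerate}
Both statements remain true with $S_n$ in place of $P_n$.
\end{theorem}

The idea of the proof is to look at two independent points $X$ and $X'$. We show that their joint distribution is log-concave in the midpoint and in the \emph{logarithm} of the scale of $X-X'$. Suppose that $X$ sometimes lies at distance $R$ from the origin, and sometimes lies in the unit ball. Interpolating between these two events produces pairs that lie at distance of order $R$ from the origin but within distance of order $\sqrt R$ of each other. A heavy tail therefore forces a comparatively small ball far from the origin to have large mass. Applied to a suitably chosen norm, this shows that a few balls carry almost all of the measure.

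Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line. All balls are closed.

\section{Background}

A Borel probability measure $\mu$ on $E$ is \emph{log-concave} if
\begin{equation}\label{lc}
\mu(\lambda A+(1-\lambda)A')\ge\mu(A)^\lambda\mu(A')^{1-\lambda}
\end{equation}
for all compact $A,A'$ and all $\lambda\in(0,1)$. By inner regularity this extends to Borel sets, with the left side replaced by the measure of any Borel set that contains the sum.

We recall some facts due to Borell \cite{Bo74,Bo75}. Log-concavity is preserved by continuous linear maps, products, weak limits, and conditioning on closed convex sets. The norm is integrable. On $\R^d$, a measure is log-concave if and only if it has a log-concave density on the affine hull of its support. If $A$ is closed, convex and origin-symmetric and $\mu(A)=a>0$, then
\begin{equation}\label{borell}
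1-\mu(tA)\le a\Bigl(\frac{1-a}{a}\Bigr)^{(t+1)/2}\qquad(t\ge1).
\end{equation}
We also use the fact that a closed half-space containing the centroid of a log-concave probability measure has mass at least $e^{-1}$. This is a one-dimensional statement; see \cite[Lemma 5.12]{LV}.

The next lemma collects standard properties of the depth; compare \cite[Lemma 2.2]{BC}.

\begin{lemma}\label{depth}
Let $I=-\log D$, and let $K\subset E$ be nonempty, closed and convex.
\begin{enumerate}
\item[(a)] $I$ is convex and lower semicontinuous, $I(0)\le1$, and $I(\lambda x)\le\lambda I(x)+1-\lambda$ for $0<\lambda\le1$.
\item[(b)] $K$ contains a point $x$ with $D(x)\ge\mu(K)/e$.
\item[(c)] If $\mu(K)>1-\delta$, then $F_\delta\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\theta$, the function $x\mapsto\mu\{\theta\ge\theta(x)\}$ is log-concave and upper semicontinuous. Hence so is $D$. Since $D(0)\ge e^{-1}$, (a) follows. For (b) we may assume $\mu(K)>0$, and we take the centroid of $\mu$ conditioned on $K$. For (c), any point outside $K$ lies in a closed half-space disjoint from $K$.
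\end{proof}

There are compact convex sets of measure arbitrarily close to $1$, so (a) and (c) show that $F_\delta$ is compact. Applying (b) to small balls shows that
\begin{equation}\label{support}
\operatorname{dist}(x,F_{1/n})\to0\qquad\text{for every $x$ in the support of $\mu$.}
\end{equation}
In particular $r_n>0$ for large $n$. For $n\ge3$ we also have
\begin{equation}\label{radius}
r_n\le12M\log n,\qquad r_n\le s_n\le\frac{\log n}{\log n-1}\,r_n .
\end{equation}
Indeed, $\mu(4MB)\ge3/4$, so the first bound follows from (\ref{borell}) with $t=3\log n$ and from (c). The bound $r_n\le s_n$ follows by taking a norming functional. If $\|\theta\|\le1$ and $\mu\{\theta\ge t\}\ge1/n$, then (b) gives a point $x$ with $\|x\|\ge t$ and $I(x)\le\log n+1$. By (a), $(1-1/\log n)x\in F_{1/n}$, which proves the last bound.

We need two inequalities in $\R^m$. The Pr\'ekopa--Leindler inequality \cite{Ga} states that if $h_0,h_1,h$ are nonnegative and integrable, and $h(\frac{v+w}2)^2\ge h_0(v)h_1(w)$ for all $v,w$, then $(\int h)^2\ge\int h_0\int h_1$.

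For a convex body $K$, let $h_K$ be its support function. The logarithmic Brunn--Minkowski inequality \cite[Theorem 1.1]{OA} states, in its midpoint form, that for origin-symmetric convex bodies $K,K'\subset\R^m$,
\begin{equation}\label{logBM}
\vol\bigl\{z:\langle z,\xi\rangle\le\sqrt{h_K(\xi)h_{K'}(\xi)}\ \text{ for all }\xi\in\R^m\bigr\}\ge\sqrt{\vol(K)\vol(K')}.
\end{equation}

\section{The finite-dimensional case}

The proof of the following lemma is given in Section~\ref{tech}.

\begin{lemma}\label{far}
Let $X$ be a random vector in $\R^d$ whose law $\nu$ has an even log-concave density. Let $N$ be a norm with unit ball $L$, and let $s\ge1$. Suppose that $\nu(L)\ge e^{-s}$, and let $R$ satisfy $\Pp\{N(X)\ge R\}=e^{-s}$. Then there is $y\in\R^d$ with
\[
N(y)\ge\frac R4-\frac12-\sqrt{2R}\qquad\text{and}\qquad\nu\bigl(y+2\sqrt{2R}\,L\bigr)\ge e^{-3s}.
\]
\end{lemma}

We apply it to a body $L$ made up of the centers of all heavy balls. The lemma then produces a new heavy ball whose center lies outside $L$, unless $R$ is bounded.

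\begin{lemma}\label{finite}
Let $\nu$ be an even log-concave probability measure on a finite-dimensional normed space with unit ball $B$. Let $s\ge1$ and suppose that $\nu(B)\ge e^{-s}$. Then for every $t\ge1$ there are at most $e^{2s}$ balls of radius $16000\,t$ whose union has measure at least $1-e^{-st/4}$.
\end{lemma}

\begin{proof}
By passing to the span of the support, we may assume that $\nu$ has a density; the case of a point mass is trivial. Set
\[
L=\{y:\nu(y+2B)\ge e^{-2s}\}.
\]
This set is closed and symmetric, it contains $B$, and it is convex by (\ref{lc}). Points of $L$ at mutual distances greater than $4$ are centers of disjoint balls of mass at least $e^{-2s}$. Taking a maximal family of such points gives
\begin{equation}\label{packing}
L\subset\bigcup_{i=1}^m(y_i+4B),\qquad y_i\in L,\quad m\le e^{2s}.
\end{equation}
Thus $L$ is the unit ball of a norm $N$, and $\nu(L)\ge e^{-s}$. Let $X$ have law $\nu$. The distribution of $N(X)$ is continuous, so there is $R>0$ with $\Pp\{N(X)\ge R\}=e^{-s}$. We claim that $R<4000$.

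Suppose not, and write $a=\sqrt{2R}$. Let $y$ be the point given by Lemma~\ref{far}. By (\ref{packing}), the set $y+2aL$ is covered by at most $e^{2s}$ balls of radius $8a$. So for some $i$ the point $z=y+2ay_i$ satisfies
\[
\nu(z+8aB)\ge e^{-5s},\qquad N(z)\ge\frac R4-\frac12-3a .
\]
Let $\lambda=1/(8a)$, so that $\lambda\le1/4$. The set $\lambda(z+8aB)+(1-\lambda)B$ is contained in $\lambda z+2B$. By (\ref{lc}),
\[
\nu(\lambda z+2B)\ge e^{-5s\lambda-s(1-\lambda)}\ge e^{-2s}.
\]
Hence $\lambda z\in L$, that is, $N(z)\le8a$. It follows that $R/4-1/2\le11\sqrt{2R}$, which is false for $R\ge4000$. This proves the claim.

We now have $\nu(4000L)\ge1-e^{-s}$. Since $e^s-1\ge e^{s/2}$, inequality (\ref{borell}) gives
\[
1-\nu(4000\,tL)\le(e^s-1)^{-(t+1)/2}\le e^{-st/4}.
\]
The result follows by dilating (\ref{packing}).
\end{proof}

\section{Main proofs}

We first remove the assumptions of symmetry and finite dimension.

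\begin{lemma}\label{cover}
Let $1\le q\le p$ and $\varphi(\rho)\le q$. There is a family $\mathcal B$ of at most $e^{4q}$ balls in $E$, each of radius $R=4\cdot10^5\rho p/q$, whose union has $\mu$-measure at least $1-e^{-3p}$.
\end{lemma}

\begin{proof}
Choose $\theta_j\in E^*$ with $\|x\|=\sup_j|\theta_j(x)|$ for all $x$, and let $\pi_m(x)=(\theta_j(x))_{j=1}^m$. Let $X,X'$ be independent with law $\mu$. The vector $\pi_m(X-X')$ is even and log-concave, and
\[
\Pp\{\|\pi_m(X-X')\|_\infty\le2\rho\}\ge\sup_y\mu(y+\rho B)^2\ge e^{-2q}.
\]
Apply Lemma~\ref{finite} with unit ball $2\rho B_\infty^m$, $s=2q$ and $t=6p/q$. Then fix the value of $X'$ by Fubini's theorem. With $k=\lfloor e^{4q}\rfloor$, we obtain points $y_1^m,\dots,y_k^m\in\R^m$ such that the set
\[
A_m=\Bigl\{x\in E:\min_{i\le k}\|\pi_m(x)-y_i^m\|_\infty\le R/2\Bigr\}
\]
has measure at least $1-e^{-3p}$.

Pass to a subsequence of $m$ along which, for all $i$ and $j$, the $j$th coordinate of $y_i^m$ converges to some $y_{ij}\in[-\infty,\infty]$. Along this subsequence, $A=\limsup A_m$ has measure at least $1-e^{-3p}$. If $x\in A$, then a single index $i$ works for infinitely many $m$, and so $x$ belongs to
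\[
Q_i=\{z\in E:|\theta_j(z)-y_{ij}|\le R/2\text{ for all }j\}.
\]
Each nonempty $Q_i$ has diameter at most $R$, and therefore lies in a ball of radius $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main5}]
Let $\mathcal B$ and $R$ be as in Lemma~\ref{cover}, and take $\Delta=2R$. A ball of $\mathcal B$ that meets $A$ lies in $A+\Delta B$. By Lemma~\ref{depth}(b), its mass is at most $e\sup_{A+\Delta B}D$. Summing over $\mathcal B$ gives (\ref{ldupper}).

Now let $D(x)\ge e^{-p}$, and set
\[
G=\{y:\mu(y+\Delta B)\ge e^{-5q}D(x)\}.
\]
The function $y\mapsto\mu(y+\Delta B)$ is log-concave and upper semicontinuous, so $G$ is closed and convex. Let $\theta\in E^*$ and $\mathfrak H=\{\theta\ge\theta(x)\}$. The balls of $\mathcal B$ that meet $\mathfrak H$ have total mass at least $D(x)-e^{-3p}\ge D(x)/e$. One of them therefore has mass at least $e^{-5q}D(x)$. Every point of that ball belongs to $G$, so $G$ meets $\mathfrak H$. As $\theta$ was arbitrary, the Hahn--Banach theorem gives $x\in G$. This is (\ref{ldlower}).
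\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Set $p=\log n$ and $q=\eps p$, so that $1\le q\le p$. Let $\mathcal B$ and $R$ be as in Lemma~\ref{cover}. Note that $R=4\cdot10^5\rho/\eps$.

Let $\Omega$ be the union of those balls of $\mathcal B$ whose mass is at least $e^{-p-6q}$. Then
\[
\mu(E\setminus\Omega)\le e^{-3p}+e^{4q}e^{-p-6q}\le2e^{-p-2q}.
\]
By Lemma~\ref{depth}(b), each of these balls contains a point $x$ with $I(x)\le p+7q$. By Lemma~\ref{depth}(a) and the inequality $14\eps\le1\le q$,
\[
I\Bigl(\frac{x}{1+14\eps}\Bigr)\le\frac{p+7q+14\eps}{1+14\eps}\le\frac{p+8q}{1+14\eps}\le p .
\]
So $\Omega\subset(1+14\eps)F_{1/n}+2RB$, and therefore
\begin{equation}\label{onepoint}
\mu\bigl((1+14\eps)F_{1/n}+2RB\bigr)\ge1-2n^{-1}e^{-2q}.
\end{equation}
By the union bound, (\ref{outer}) fails with probability at most $2e^{-2q}$.

Call a ball of $\mathcal B$ \emph{heavy} if its mass is at least $e^{3q}/n$. The probability that some heavy ball contains no point of $S_n$ is at most
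\begin{equation}\label{empty}
\exp(4q-e^{3q})\le e^{-2q}.
\end{equation}
Suppose that every heavy ball contains a sample point, and let $x\in(1-14\eps)F_{1/n}$. By Lemma~\ref{depth}(a), $I(x)\le p-14q+1\le p-13q$. By (\ref{ldlower}), which was proved with $\Delta=2R$, we have $\mu(x+2RB)\ge e^{8q-p}$. The balls of $\mathcal B$ that meet $x+2RB$ thus have total mass at least
\[
e^{8q-p}-e^{-3p}\ge e^{7q-p},
\]
so one of them is heavy. It follows that $x$ is within distance $4R$ of $S_n$. This proves (\ref{inner}). The total probability of failure is at most $3e^{-2q}=3n^{-2\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $\rho=2M$. By Markov's inequality, $\varphi(\rho)\le\log2$. Take $\eps=\min\{1/15,\sqrt{M/r_n}\}$, with $\eps=1/15$ if $r_n=0$. By (\ref{radius}), for $n\ge n_0$ we have
\[
\eps\log n\ge\tfrac14\sqrt{\log n}\ge1 .
\]
So Theorem~\ref{main1} applies, and $\eps r_n+\rho/\eps\le C(M+\sqrt{Mr_n})$.
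\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Assume (ii), and fix $\eps\le1/15$. For large $j$, condition (\ref{hyp}) holds with $\rho=\eps^2r^{(j)}$. By Theorem~\ref{main1}, $\dH(S^{(j)},F^{(j)})\le C\eps r^{(j)}$ with probability tending to $1$. This gives (i).

Assume (i). Fix $0<\eta<1$ and $k\in\mathbb N$, and set $t=\eta/8$. We drop the index $j$. For large $j$, the inequality $\dH(S,F)\le t^kr$ holds with probability at least $1/2$. Hence $F$ can be covered by $n$ balls of radius $t^kr$, and $\mu(F+t^krB)\ge1/2$.

Let $z_1,\dots,z_m$ be a maximal family of points of $F$ at mutual distances greater than $\eta r$. Since $F$ is convex and contains $0$, it contains all the points
\[
(1-t)\sum_{l=0}^{k-1}t^lz_{i_l},\qquad(i_0,\dots,i_{k-1})\in\{1,\dots,m\}^k .
\]
If two index sequences first differ at position $l$, the corresponding points are at distance at least
\[
t^lr\bigl((1-t)\eta-2t\bigr)\ge5t^kr .
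\]
No ball of radius $t^kr$ contains two of them, so $m^k\le n$. The $m$ balls $z_i+2\eta rB$ cover $F+t^krB$, and so one of them has mass at least $\frac12n^{-1/k}$. Thus $\varphi(2\eta r)\le k^{-1}\log n+\log2$ for all large $j$. Since $k$ and $\eta$ were arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Suppose that, for large $n$, the parameters $\eps_n\le1/15$ and $\rho_n$ satisfy (\ref{hyp}) and $q_n=\eps_n\log n\ge\frac14\sqrt{\log n}$. Suppose also that $14\eps_nr_n+C\rho_n/\eps_n\le\Delta_n$, where $C$ is the constant of Theorem~\ref{main1} and $(\Delta_n)$ is positive and nondecreasing. We claim that, almost surely,
\begin{equation}\label{eventually}
\dH(S_n,F_{1/n})\le\Delta_n\qquad\text{for all large }n.
\end{equation}
The series $\sum n^{-1}e^{-2q_n}$ and $\sum\exp(4q_n-e^{3q_n})$ both converge. Apply the Borel--Cantelli lemma to (\ref{onepoint}) and (\ref{empty}). Almost surely there is $n_1$ such that, for all $n\ge n_1$, the point $x_n$ is within $\Delta_n$ of $F_{1/n}$ and every point of $F_{1/n}$ is within $\Delta_n$ of $S_n$. Since $F_{1/n}$ and $\Delta_n$ are nondecreasing, each $x_i$ with $n_1\le i\le n$ is within $\Delta_n$ of $F_{1/n}$. The finitely many points $x_i$ with $i<n_1$ are handled by (\ref{support}). This proves (\ref{eventually}).

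The parameters used for Theorem~\ref{main2} now give the third assertion. For the first, fix $m$ with $r_m>0$ and fix $\eps\le1/15$. Take $\eps_n=\eps$ and $\rho_n=\eps^2r_m$, which is allowed because $\varphi(\eps^2r_m)<\infty$. Then (\ref{eventually}) holds with $\Delta_n=C\eps r_n$. Letting $\eps\to0$ along a sequence gives the first assertion. The second follows from the first and (\ref{radius}), since
\[
\Bigl|\max_{i\le n}\|x_i\|-r_n\Bigr|\le\dH(S_n,F_{1/n}).\qedhere
\]
\end{proof}

\section{Technical lemmas}\label{tech}

Let $f$ be an integrable log-concave function on $\R^d$, and let $N$ be a norm with unit ball $L$. For $v\in\R^d$ and $a>0$, define
\[
G(v,a)=\int_{aL}f(v+u)f(v-u)\,du .
\]
The integrand is even in $u$ for every $v$, and this is what allows us to use (\ref{logBM}). For $v=w$, the next lemma is the (B)-property of even log-concave measures, which Saroglou \cite{Sa} derived from (\ref{logBM}). For $a=b$, it follows from Pr\'ekopa's theorem. We need to vary both arguments at once.

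\begin{lemma}\label{joint}
For all $v,w\in\R^d$ and $a,b>0$,
\[
G\Bigl(\frac{v+w}2,\sqrt{ab}\Bigr)^2\ge G(v,a)\,G(w,b).
\]
\end{lemma}

\begin{proof}
After multiplying $f$ by a constant and changing it on a null set, we may write $f=e^{-g}$ with $g:\R^d\to[0,\infty]$ convex and lower semicontinuous. The function $W(v,u)=g(v+u)+g(v-u)$ is jointly convex, and it is even in $u$. We use the standard device of approximating a log-concave function by marginals of convex bodies. For $m\in\mathbb N$, let
\[
K_m(v,a)=\{(u,y)\in\R^d\times\R^m:\ u\in aL,\ \|y\|_\infty\le1-W(v,u)/m\}.
\]
This set is compact, convex and origin-symmetric. By dominated convergence,
\[
2^{-m}\vol K_m(v,a)=\int_{aL}\bigl(1-W(v,u)/m\bigr)_+^m\,du\longrightarrow G(v,a)\qquad(m\to\infty).
\]
It therefore suffices to show that
\begin{equation}\label{lifted}
\Bigl(\vol K_m\bigl(\tfrac{v+w}2,\sqrt{ab}\bigr)\Bigr)^2\ge\vol(K)\vol(K'),
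\end{equation}
where $K=K_m(v,a)$ and $K'=K_m(w,b)$. We may assume that $K$ and $K'$ have positive volume.

Let $(u,y)$ belong to the set on the left of (\ref{logBM}). By the arithmetic--geometric mean inequality, $(u,y)\in\frac12(K+K')$. The joint convexity of $W$ then gives
\[
\|y\|_\infty\le1-W\bigl(\tfrac{v+w}2,u\bigr)/m .
\]
Testing against the vectors $\xi=(\theta,0)$ gives $\langle u,\theta\rangle\le\sqrt{ab}\,h_L(\theta)$ for all $\theta\in\R^d$, so that $u\in\sqrt{ab}\,L$. Hence $(u,y)\in K_m(\frac{v+w}2,\sqrt{ab})$, and (\ref{lifted}) follows from (\ref{logBM}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{far}]
Let $f$ be the density of $X$, let $X'$ be an independent copy of $X$, and set $V=(X+X')/2$ and $U=(X-X')/2$. For every Borel set $A$,
\begin{equation}\label{pair}
\Pp\{V\in A,\ N(U)\le a\}=2^d\int_AG(v,a)\,dv .
\end{equation}
If $X$ and $X'$ both lie in $L$, then so do $U$ and $V$. Hence
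\begin{equation}\label{event0}
\Pp\{N(V)\le1,\ N(U)\le1\}\ge e^{-2s}.
\end{equation}

By (\ref{borell}), $\Pp\{N(X)>3R\}\le e^{-s}/(e^s-1)\le0.6e^{-s}$. Also $\Pp\{N(X')\le R\}\ge0.6$. So the event
\[
\{R\le N(X)\le3R,\ N(X')\le R\}
\]
has probability at least $0.24e^{-s}$. On this event $N(U)$ and $N(V)$ are both at most $2R$, and one of them is at least $R/2$ because $X=U+V$. Replacing $X'$ by $-X'$ preserves the event and the joint law, and it interchanges $U$ and $V$. Therefore
\begin{equation}\label{event1}
\Pp\{N(V)\ge R/2,\ N(U)\le2R\}\ge e^{-s}/9 .
\end{equation}

If $N(v)\le1$ and $N(w)\ge R/2$, then $N(\frac{v+w}2)\ge\frac R4-\frac12$. By Lemma~\ref{joint}, the functions
\[
h_0=G(\cdot,1)\mathbf 1_{\{N\le1\}},\qquad h_1=G(\cdot,2R)\mathbf 1_{\{N\ge R/2\}},\qquad h=G(\cdot,\sqrt{2R})\mathbf 1_{\{N\ge R/4-1/2\}}
\]
satisfy the hypothesis of the Pr\'ekopa--Leindler inequality. By (\ref{pair}), (\ref{event0}) and (\ref{event1}),
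\[
\Pp\Bigl\{N(V)\ge\frac R4-\frac12,\ N(U)\le\sqrt{2R}\Bigr\}\ge\frac13e^{-3s/2}\ge e^{-3s}.
\]
On this event $N(X')\ge\frac R4-\frac12-\sqrt{2R}$ and $X\in X'+2\sqrt{2R}\,L$. By Fubini's theorem, some value $y$ of $X'$ has the required properties.
\end{proof}

\section{Optimality}

Both examples in Theorem~\ref{main6} are built from measures on a cone over a cube. Such a measure is much wider in its tail than near its centroid, and the few sample points that reach furthest cannot fill the cross-section.

Let $P_n$ and $P_n'$ be the convex hulls of two independent samples $S_n$ and $S_n'$. If $\dH(P_n,P_n')\ge\Delta$ with probability at least $1-\beta$, then independence and the triangle inequality give
\begin{equation}\label{nodet}
\Pp\{\dH(P_n,K)<\Delta/2\}\le\sqrt\beta
\end{equation}
for every deterministic set $K$. The same holds for $S_n$, because $\dH(S_n,S_n')\ge\dH(P_n,P_n')$. So it suffices to separate two independent hulls.

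Let $k\in\mathbb N$ and $\log n\ge11k$. Let $T$ be a random variable with a positive continuous log-concave density on $(0,\infty)$, and let $U$ be uniform on $[-1,1]^k$ and independent of $T$. Write $\tau(y)=\Pp\{T>y\}$, and define $t$, $h$ and $b$ by
\[
\tau(t)=\frac{e^{k/20}}n,\qquad h=-\frac{\tau'(t)}{\tau(t)},\qquad b=\frac k{ht}.
\]
Since $\tau$ is log-concave on $\R$,
\begin{equation}\label{tangent}
\tau(t+y)\le\tau(t)e^{-hy}\qquad(y\in\R).
\end{equation}
Taking $y=-t$ gives
\begin{equation}\label{ht}
ht\ge\log n-k/20\ge10k .
\end{equation}

\begin{lemma}\label{cone}
Equip $\R\times\R^k$ with the norm $\max\{|s|,b\|x\|_\infty\}$. For two independent samples of size $n$ from the law of $(T,TU)$,
\[
\Pp\Bigl\{\dH(P_n,P_n')<\frac k{20h}\Bigr\}\le\exp(-e^{k/20})+e^{-k/200}+e^{-k/10}.
\]
\end{lemma}

\begin{proof}
Let $Z=(T^*,T^*U^*)$ be the point of the first sample with the largest first coordinate. Then $\Pp\{T^*\le t\}\le\exp(-e^{k/20})$. The vector $U^*$ is uniform on the cube, so by Hoeffding's inequality $\sum|U_i^*|\ge0.45k$ except with probability $e^{-k/200}$. Let $\sigma$ be the vector of signs of $U^*$, and set
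\[
\ell(s,x)=s+\frac{\langle\sigma,x\rangle}{ht}.
\]
This functional has norm at most $2$. Outside the two exceptional events, $\ell(Z)\ge t+0.45k/h$.

Now condition on the first sample, and let $(T,TU)$ be a point of the second. The variable $W=\langle\sigma,U\rangle$ satisfies $|W|\le k$ and $\E e^{aW}\le e^{ka^2/6}$ for all real $a$. If $\ell(T,TU)>t+k/(3h)$, then
\[
T>\Bigl(t+\frac k{3h}\Bigr)\Bigl(1-\frac W{ht}\Bigr)=t+\frac{k/3-aW}h,\qquad\text{where } a=1+\frac k{3ht}\le\frac{31}{30}.
\]
By (\ref{tangent}), the probability that this happens for some point of the second sample is at most
\[
n\tau(t)e^{-k/3}\,\E e^{aW}\le\exp\Bigl(\frac k{20}-\frac k3+\frac{ka^2}6\Bigr)\le e^{-k/10}.
\]
Outside the three exceptional events, $\ell(Z)-\max_{P_n'}\ell\ge k/(10h)$. Hence $Z$ is at distance at least $k/(20h)$ from $P_n'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main6}]
(i) Let $n$ be large, let $k=\lfloor\delta\log n\rfloor$, and let $T$ have density $s^ke^{-s}/k!$. The vector $(T,TU)$ has density proportional to $e^{-s}$ on the cone $\{\|x\|_\infty\le s\}$, so it is log-concave. We use the norm of Lemma~\ref{cone}, and we measure $M$ and $r_n$ from the centroid $(k+1,0)$.

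For $s>0$ we have
\[
\max\{e^{-s},\,s^ke^{-s}/k!\}\le\tau(s)\le2^{k+1}e^{-s/2}.
\]
Hence $h\le1$, $\tau(3\log n)<1/n$ and $t\le3\log n$. Together with (\ref{ht}), this gives $c\delta\le b\le2\delta$. Since $\E T\|U\|_\infty=k$ and $T$ has variance $k+1$,
\[
bk\le M\le bk+\sqrt{k+1}.
\]
So $c\delta^2\log n\le M\le C\delta^2\log n$ for large $n$.

By Lemma~\ref{depth}(c), the floating body lies in $\{\|x\|_\infty\le s\le3\log n\}$. By Lemma~\ref{depth}(b), it contains a point with $s\ge\log n-1$. Therefore $\frac12\log n\le r_n\le3\log n$. It follows that $c\delta^2\le M/r_n\le C\delta^2$ and $k/h\ge k\ge c\sqrt{Mr_n}$. The result now follows from Lemma~\ref{cone} and (\ref{nodet}).

(ii) Let $k\ge121$ and $n=n(k)=\lceil\exp(k^{3/2})\rceil$. Let $T$ be the Euclidean norm of a standard Gaussian vector in $\R^{k+1}$. The vector $(T,TU)$ has density proportional to $e^{-s^2/2}$ on the same cone, so it is log-concave. Since
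\[
\int_t^\infty s^ke^{-s^2/2}\,ds\ge t^{k-1}e^{-t^2/2},
\]
we have $h\le t$. By Gaussian concentration, $t\le\sqrt{k+1}+\sqrt{2\log n}\le Ck^{3/4}$. Hence $k/h\ge ck^{1/4}$. By (\ref{ht}), $b\le2k^{-1/2}$. The centered log-concave vector $Y_k=(T-\E T,\,bTU)$ therefore satisfies
\[
\|Y_k\|_\infty\le2|T-\E T|+3 .
\]
By Gaussian concentration again, $\|Y_k\|_\infty$ has Gaussian tails, uniformly in $k$.

Let $X$ be the sequence obtained by concatenating independent blocks $j^{-2}Y_{2^j}$, $j\ge7$. The sum $\sum_jj^{-2}\|Y_{2^j}\|_\infty$ converges almost surely and has Gaussian tails. So $X$ is a centered log-concave random vector in $c_0$, and $\Pp\{\|X\|>s\}\le Ce^{-cs^2}$.

Set $n_j=n(2^j)$. The projection onto the $j$th block has norm one, so it does not increase Hausdorff distances. By Lemma~\ref{cone}, with probability tending to $1$,
\[
\dH(P_{n_j},P_{n_j}')\ge c\,j^{-2}\,2^{j/4}.
\]
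The right side tends to infinity, and (\ref{nodet}) completes the proof.
\end{proof}

\end{document}
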